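# On the existence of optimal pairs of sets for Fourier concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the operator that limits a function on $\mathbb R^d$ to a set $T$ in time and to a set $\Omega$ in frequency. We prove that, when only the measures of the two sets are prescribed, some pair $(T,\Omega)$ maximizes the sum of its first $K$ eigenvalues, for every $d,K\ge1$. The earlier existence results known to us keep one of the two sets fixed. Optimal sets are bounded, and on the line they are finite unions of intervals. As applications, we show that the sharp constant in the Amrein–Berthier–Nazarov uncertainty principle is attained, and that it decreases strictly with the dimension.

## 1. Introduction

Abreu and Speckbacher [1] recently settled the Donoho–Stark conjecture [10]: if $\Omega\subset\mathbb R$ is an *interval*, then
$$\lambda_1(T,\Omega)\le\lambda_1(T^*,\Omega),$$
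where $T^*$ is an interval with the measure of $T$, and $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of the time-frequency limiting operator $\chi_T\mathcal F^{-1}\chi_\Omega\mathcal F\chi_T$. Again for a fixed interval $\Omega$, Nicola, Riccardi and Tilli [19] showed that $\lambda_1+\dots+\lambda_K$ has a maximizer among sets $T$ of given measure. When *both* sets are free, we know of no existence result in the literature, even for $d=K=1$. We settle this question in full.

**Theorem 1.1.** *Let $d,K\ge1$ and $s>0$. Then the supremum*
$$S_{K,d}(s)=\sup\Big\{\sum_{k=1}^K\lambda_k(T,\Omega):\ T,\Omega\subset\mathbb R^d,\ |T|\,|\Omega|=s\Big\}$$
*is attained. Up to null sets, both sets of every maximizing pair are bounded superlevel sets of real-analytic functions. If $d=1$, they are finite unions of intervals.*

By scaling, prescribing the product is the same as prescribing the two measures. Our proof does not identify the maximizers. In particular, it does not decide whether two intervals are optimal on the line.

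The quantity $S_{1,d}(s)$ is the exact form of a classical uncertainty principle. For sets of finite measure one has
$$\|f\|_2^2\le C\Big(\int_{\mathbb R^d\setminus T}|f|^2+\int_{\mathbb R^d\setminus\Omega}|\hat f|^2\Big) \tag{1.1}$$
by Amrein and Berthier [2] (see also Benedicks [3]). Nazarov [18], and Jaming [15] for $d>1$, proved that $C$ can be bounded in terms of $|T||\Omega|$ alone.

**Theorem 1.2.** *Let $C_d(s)$ be the least constant for which (1.1) holds whenever $|T||\Omega|=s$. With this constant, equality holds for some such pair and some $f\ne0$. Moreover $C_{d+1}(s)<C_d(s)$ and, more generally, $S_{K,d+1}(s)<S_{K,d}(s)$ for every $K$.*

The problem is related to rearrangement inequalities for the Fourier transform [16], to the theory of prolate spheroidal functions [21], and to other existence questions in time-frequency analysis [20]. The closest work in which a set varies with no fixed frequency band is due to Christ [6, 7] (see also Maldague [17]). He used additive combinatorics and liftings to $\mathbb Z^d\times\mathbb R^d$ to prove that $\|\hat\chi_E\|_q$, $2<q<\infty$, has maximizers among sets of given measure.

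The difficulty is that compactness can be lost in ways unrelated to the symmetries. For instance, as $N\to\infty$ the function $\sum_n f_1(n/N)f_2(N(x-n))$ on $\mathbb R$ imitates $f_1\otimes f_2$ on $\mathbb R^2$, both in time and in frequency. We therefore let the group change. In Section 3 we show that the supremum is reached on finitely many groups $\mathbb R^a\times\mathbb Z^b\times\mathbb T^c\times F$.

To return to $\mathbb R^d$ we periodize, as in [3, 18], which cuts $\Omega$ into slices. On average the slices have the right measure and the right concentration. This is not enough, since $S_{K,d}$ is not known to be concave. The main point, proved in Section 4, is that the concentration of the slices fluctuates by more than it costs to correct their measure. Theorems 1.1 and 1.2 are proved in Sections 5 and 6.

## 2. Preliminary results

### 2.1. Notation and setting

We fix $d$ and write $S_K=S_{K,d}$, $e(t)=e^{2\pi it}$ and $\mathbb T=\mathbb R/\mathbb Z$. Let $G$ be a second countable locally compact abelian group, with Haar measures on $G$ and $\hat G$ for which $\mathcal F$ is unitary. "Bounded" means relatively compact. For a function or measure $w$ on $\hat G$ we put $\hat w(x)=\int\overline{\gamma(x)}\,w(d\gamma)$.

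A *weight* is an integrable function with values in $[0,1]$. For weights $\alpha$ on $G$ and $\beta$ on $\hat G$, let $J_K(\alpha,\beta)$ be the sum of the squares of the $K$ largest singular values of $\sqrt\beta\,\mathcal F\sqrt\alpha$. By Ky Fan's principle,
$$J_K(\alpha,\beta)=\max\int_{\hat G}\beta u,\qquad u=\sum_{k=1}^K\big|\mathcal F(\sqrt\alpha\,g_k)\big|^2, \tag{2.1}$$
the maximum being over orthonormal systems $(g_k)$. For characteristic functions we write $J_K(T,\Omega)$. The roles of $G$ and $\hat G$ can be interchanged. The function $u$ is continuous, vanishes at infinity, and is at most $\int\alpha$ by Bessel's inequality. Hence $J_K$ is continuous in $L^1\times L^1$, and $S_K$ is continuous and nondecreasing.

We use the following known results.

* **(H)** [13] If the identity component of $G$ is not compact and $f\neq0$, then $\{f\ne0\}$ and $\{\hat f\ne0\}$ cannot both have finite measure.
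* **(BSG)** [23, Section 5] Let $A\subset\mathbb R^d$ be bounded and open, with $\|\chi_A*\chi_A\|_2^2\ge\eta|A|^3$. There is a symmetric open set $V$ with $|V|\approx_\eta|A|$ such that $V+V$ is covered by $O_\eta(1)$ translates of $V$, and $|A\cap(x+V)|\gtrsim_\eta|A|$ for some $x$.
* **(SA)** [11] Bounded subanalytic sets admit finite analytic stratifications, are generically trivial over their projections, and satisfy curve selection. The frontier of such a set $E$ has smaller dimension, and $\mathcal H^k(E\cap B_r)\lesssim r^k$ if $\dim E=k$. By [8], the volume of a bounded subanalytic family $E_\kappa$ either vanishes for small $\kappa>0$, or is asymptotic to $C\kappa^q|\log\kappa|^j$ as $\kappa\to0$, for some $q\in\mathbb Q$ and some integer $j\ge0$.

Let $\mathcal L$ be the class of groups
$$G=\mathbb R^a\times\mathbb Z^b\times\mathbb T^c\times F,\qquad a\ge d,$$
where $F$ is finite and generated by $a-d$ elements. The *complexity* of $G$ is $2(a-d)+b+c$, and it vanishes only for $\mathbb R^d$. Both the class and the complexity are preserved by duality.

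For $x=(y,\mathbf k,z,f)\in G$ we put $|x|=|(y,\mathbf k)|$. We call $x$ *admissible* in the following cases:

1. $\mathbf k$ is primitive and $f=0$;
2. $a>d$, $b=1$, $\mathbf k$ is a prime $p>|F|$, and $z=f=0$;
3. $a>d$, $b=0$, $y\ne0$, $z=0$, and $f$ is a fixed generator of one of the $a-d$ cyclic (possibly trivial) factors of $F$.

In each case $G/\mathbb Zx$ belongs to $\mathcal L$ and has smaller complexity. Indeed, in the first case a factor $\mathbb Z$ disappears, in the second it becomes $\mathbb Z/p\mathbb Z$, and in the third $\mathbb R\times\langle f\rangle$ becomes $\mathbb T$.

### 2.2. Preliminary lemmas

The first lemma replaces weights by sets.

**Lemma 2.1.** *Suppose that the identity component of $G$ is not compact, and let $\alpha,\beta$ be nonzero weights. There are bounded sets with $|T|=\int\alpha$, $|\Omega|=\int\beta$ and $J_K(T,\Omega)\ge J_K(\alpha,\beta)$.*

*Proof.* Both $G$ and $\hat G$ have a factor $\mathbb R$, so their Haar measures are infinite and nonatomic. By (2.1) and the bathtub principle we may replace $\beta$ by a set $\Omega$ with $\{u>\tau\}\subset\Omega\subset\{u\ge\tau\}$, and then replace $\alpha$ by a set in the same way. Now repeat both steps. This time $\tau>0$ by (H), so the new sets are bounded. ∎

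Next we describe the slices. Let $G\in\mathcal L$, let $T$ be bounded, and let $x$ be admissible and so large that $lx\notin T-T$ for $l\ne0$. Then $T$ projects injectively onto a set $T'\subset G/\mathbb Zx$ of the same measure. The *slices*
$$\Gamma_\phi=\{\gamma\in\hat G:\gamma(x)=e(\phi)\},\qquad\phi\in\mathbb T,$$
are the cosets of the dual group $\Gamma_0$ of $G/\mathbb Zx$. If $I_\phi$ denotes integration over $\Gamma_\phi$, Weil's formula gives
$$\int_{\mathbb T}I_\phi(w)\,e(-l\phi)\,d\phi=\hat w(lx),\qquad l\in\mathbb Z. \tag{2.2}$$
For $g\in L^2(T)$ and $\gamma_0\in\Gamma_\phi$, the function $g\overline{\gamma_0}$, viewed on $T'$, has Fourier transform $\hat g(\gamma_0+\cdot)$. Thus, with $u$ as in (2.1), every $A\subset\Gamma_\phi$ satisfies
$$J_K(T',A-\gamma_0)\ge I_\phi(u\chi_A). \tag{2.3}$$

**Lemma 2.2.** *Every bounded pair on a group in $\mathcal L$ satisfies $J_K(T,\Omega)\le S_K(|T||\Omega|)$.*

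*Proof.* We use induction on the complexity. If it is positive, then $G$ or $\hat G$, say $G$, has arbitrarily large admissible elements $x$. For $w\in L^1(\hat G)$ we have $I_\phi(w)\to\int w$ in $L^1(\mathbb T)$ as $|x|\to\infty$. This is clear from (2.2) when $\hat w$ has compact support, and follows in general by density. Apply it to $\chi_\Omega$ and $u\chi_\Omega$. The claim follows from (2.3), the inductive hypothesis and the continuity of $S_K$. ∎

We call a bounded pair of sets of positive measure *optimal* (for the index $K$) if equality holds in Lemma 2.2.

**Remark 2.3.** For an optimal pair, $u$ is real-analytic and vanishes at infinity, so its positive level sets are null. By the bathtub principle and (H), we may assume that $\Omega=\{u>\tau\}$ with $\tau>0$. The same applies to $T$.

## 3. A compactness lemma

The next lemma describes the limits of maximizing sequences. The construction of the limit group follows [14, 5]; see [22, 24] for related limits of Fourier transforms.

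**Lemma 3.1.** *There are finitely many bounded pairs $(T_i,\Omega_i)$ of sets of positive measure on groups $G_i\in\mathcal L$, and integers $K_i\geq1$, such that*
$$\sum K_i\le K,\qquad\sum|T_i|\le1,\qquad\sum|\Omega_i|\le s,\qquad\sum J_{K_i}(T_i,\Omega_i)\ge S_K(s).$$

*Proof.* Fix a nonprincipal ultrafilter. An *internal set* $A$ is an ultraproduct of Borel sets $A_n\subset\mathbb R^d$. Its Loeb measure is $|A|=\lim|A_n|$, and we put $N(A,B)=\lim\|\chi_{B_n}\mathcal F\chi_{A_n}\|$. Computations with internal objects are performed for each $n$. Let $(T,\Omega)$ be the ultraproduct of a maximizing sequence, with $|T|=1$ and $|\Omega|=s$.

Call an internal set $V$ *tame* if it is open and symmetric, $0\in V$, $0<|V|<\infty$, and $V+V$ is covered by finitely many translates of $V$. Its *class* is the family of internal sets covered by finitely many translates of $V$. We recall Ruzsa's covering lemma: if $|A'|>0$ and $A+A'$ lies in an internal set of finite measure, then $A$ is covered by finitely many sets $x+A'-A'$ with $x\in A$. In particular, two classes that share a set of positive measure coincide.

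**Step A. Decomposition.** Estimating the norm by the Schatten $4$-norm, we get
$$N(A,B)^4\le\iint_{A\times A}|\hat\chi_B(x-x')|^2\le\|\chi_A*\chi_A\|_2\,|B|^{3/2}.$$
Apply (BSG) to an open approximation of $A$, replacing $V$ by $V+V$ if necessary. We find that if $A\subset T$ and $N(A,\Omega)\ge\eta$, then $A$ contains a member of some class, of measure at least $\delta(\eta,s)>0$.

Choose disjoint sets $T^1,T^2,\ldots\subset T$ successively, each in some class and with at least half the largest available measure. Then $|T^i|\to0$, and therefore
$$N\big(T\setminus(T^1\cup\dots\cup T^i),\Omega\big)\to0. \tag{3.1}$$
Choose $\Omega^1,\Omega^2,\ldots\subset\Omega$ in the same way.

**Step B. Matching the classes.** Call two classes $\mathcal V,\mathcal W$ *paired* if $N(A,B)>0$ for some $A\in\mathcal V$ and $B\in\mathcal W$. We claim that in this case, for every $W\in\mathcal W$ and $\varepsilon>0$, the internal set
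$$\mathcal B(W,\varepsilon)=\{x:|e(x\cdot\xi)-1|\le\varepsilon\text{ for all }\xi\in W\}$$
contains a member of $\mathcal V$ of positive measure.

Take a unit vector $g\in L^2(A)$ with $\int_B|\hat g|^2$ bounded below. Since $|\hat g|^2\le|A|$, the set $B_1=\{\xi\in B:|\hat g|^2\ge\eta\}$ has positive measure for some $\eta>0$. So does $B_2=\{\xi:|B_1\cap(B_1+\xi)|\ge\eta'\}$ for some $\eta'>0$, because $B_1-B_1$ lies in a set of finite measure.

The function $p=\mathcal F^{-1}|\hat g|^2$ vanishes outside $A-A$. Let $V\in\mathcal V$ be tame, and let $A'\in\mathcal V$ contain $A-A+V+V+V+V$. As in [9], we sample frequencies from the probability density $|\hat g|^2$. This gives $\xi_1,\dots,\xi_k$ with
$$\Big\|p-\frac1k\sum_je(\xi_j\,\cdot)\Big\|_{L^2(A')}^2\le\frac{|A'|}k.$$
If $x\in V-V$ and $|e(x\cdot\xi_j)-1|\le\delta$ for all $j$, then
$$\sup_{\xi\in B_2}|e(x\cdot\xi)-1|\lesssim\|e(x\,\cdot)-1\|_{L^2(B_1)}\lesssim\|p(\cdot+x)-p\|_2\lesssim k^{-1/2}+\delta .$$
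Cover $W$ by finitely many sets $\xi_i'+B_2-B_2$, and also require $|e(x\cdot\xi'_i)-1|\le\delta$. For large $k$ and small $\delta$, all such $x$ lie in $\mathcal B(W,\varepsilon)$. By the pigeonhole principle they form a set of positive measure, which proves the claim.

If $|W|>0$, Plancherel's theorem gives $|\mathcal B(W,1)|\le4/|W|$. The claim and Ruzsa's lemma then show that $\mathcal B(W,\frac12)\in\mathcal V$. Hence $\mathcal W$ determines $\mathcal V$, and by symmetry $\mathcal V$ determines $\mathcal W$.

**Step C. The limit group.** Fix paired classes. Choose tame sets $V_j\in\mathcal V$ and $W_j\in\mathcal W$ with $V_j+V_j\subset V_{j+1}$, $W_j\subset W_{j+1}$ and $\mathcal B(W_1,\frac12)\subset V_1$. We require that each $T^i\in\mathcal V$ lies in some $V_j$, and each $\Omega^i\in\mathcal W$ in some $W_j$.

The sets $U_j=\mathcal B(W_j,2^{-j})$ are symmetric and satisfy $U_{j+1}+U_{j+1}\subset U_j$. By Step B, finitely many translates of any $U_j$ cover any $V_l$. Let
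$$\pi:\bigcup V_j\to G:=\bigcup V_j\Big/\bigcap U_j$$
be the quotient map, and take the sets $\pi(U_j)$ as neighborhoods of $0$. By countable saturation the sets $\pi(V_l)$ are compact, so $G$ is a second countable locally compact group. Preimages of open sets are countable unions of internal sets, and $\pi$ sends Loeb measure to a Haar measure on $G$.

Each $\xi\in\bigcup W_j$ defines a character $\pi'(\xi)\in\hat G$, given by $\pi(x)\mapsto\lim e(x_n\cdot\xi_n)$. If $f\in C_c(G)$, then $f\circ\pi$ is a uniform limit of internal step functions supported in one $V_l$. Plancherel's theorem on $\mathbb R^d$ therefore gives
$$\int|\hat f\circ\pi'|^2\le\|f\|^2_2=\int_{\hat G}|\hat f|^2,$$
and this extends to $f\in L^1\cap L^2$. Given a compact set $C$ and an open set $U\supset C$ in $\hat G$, we can choose $f$ with $\chi_C\le\hat f\le\chi_U$. Hence the image of Loeb measure under $\pi'$ is at most the Haar measure of $\hat G$.

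It follows that the Loeb measures of $\bigcup_{T^i\in\mathcal V}T^i$ and $\bigcup_{\Omega^i\in\mathcal W}\Omega^i$ are sent to weights $\alpha$ on $G$ and $\beta$ on $\hat G$.

**Step D. Passage to the limit.** On $V_l\times W_l$ the kernel $e(-x\cdot\xi)$ is a uniform limit of step kernels over finite internal partitions. To see this, cover $V_l$ by translates of $U_j$, and partition $W_l$ according to the values of the kernel at their centers. So, for internal $A\subset V_l$ and $B\subset W_l$, the singular values of $\chi_{B_n}\mathcal F\chi_{A_n}$ converge to those of the limit kernel on the Loeb spaces.

This kernel factors through $\pi\times\pi'$. If $A$ and $B$ are finite unions of pieces $T^i$ and $\Omega^i$, the limits are therefore at most the singular values of $\sqrt\beta\,\mathcal F\sqrt\alpha$.

Now use (3.1) and its analogue for $\Omega$. Unpaired classes do not contribute, and by Step B the paired ones give a direct sum. Thus $S_K(s)$ is at most the sum of the $K$ largest squared singular values of the direct sum of the operators $\sqrt\beta\,\mathcal F\sqrt\alpha$. This direct sum is Hilbert–Schmidt. We have obtained the conclusion of the lemma, with weights on general groups.

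**Step E. Reduction to $\mathcal L$.** Let $G$ be as in Step C. Take compactly generated open subgroups $H\subset G$ and $\Gamma\subset\hat G$ with $H^\perp\subset\Gamma$. The group $G'=H/\Gamma^\perp$ and its dual $\Gamma/H^\perp$ are compactly generated. Hence $G'=\mathbb R^a\times\mathbb Z^b\times\mathbb T^c\times F$ with $F$ finite [12].

The induced homomorphism $\tilde\pi:\pi^{-1}(H)\to G'$ sends Loeb measure to Haar measure. Let $p$ be a prime, let $Q\subset\mathbb R^a$ be the unit ball, and put
$$U=Q\times\{0\}\times\mathbb T^c\times\{0\},\qquad U'=\{x:px\in U\}.$$
Then $|U'|=p^{-a}\,|\{f\in F:pf=0\}|\,|U|$. On the other hand $p\cdot\tilde\pi^{-1}(U')\subset\tilde\pi^{-1}(U)$, and dilation by $p$ multiplies Loeb measure by $p^d$. Therefore $|\{f\in F:pf=0\}|\le p^{a-d}$ for all $p$, which means that $G'\in\mathcal L$.

In particular $G$ has a factor $\mathbb R$, so Lemma 2.1 replaces $\alpha,\beta$ by bounded sets. Choose $H$ and $\Gamma$ containing these sets. Averaging the two characteristic functions over the compact groups $\Gamma^\perp$ and $H^\perp$ does not change $J_K$, and produces weights on $G'$ and its dual. One more application of Lemma 2.1 completes the proof. ∎

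## 4. A descent lemma

**Lemma 4.1.** *Let $(T,\Omega)$ be an optimal pair on a group $G\in\mathcal L$ of positive complexity. Then some group in $\mathcal L$ of smaller complexity carries an optimal pair with the same $K$ and the same product of measures. Moreover, $G\ne\mathbb R^{d+1}$.*

*Proof.* By duality we may assume that $b\ge1$ or $a>d$. We may also assume that $0\in T$. The open subgroup $H$ generated by $T$ lies in $\mathcal L$, and the pair descends to it because $u$ is $H^\perp$-invariant. Either the complexity drops and we are done, or $a,b,c$ are unchanged. So we assume that $T$ generates $G$.

The components of $\hat G$ are copies of $\mathbb R^a\times\mathbb T^b$, of dimension $D=a+b\ge2$. We give them Lebesgue measure and write $\mathcal H=\mathcal H^{D-1}$. With $\Omega=\{u>\tau\}$, put
$$\Phi=(u-\tau)_+,\qquad M=\{u=\tau,\ \nabla u\ne0\},\qquad Z=\overline M\setminus M,\qquad\mathbf n=\frac{\nabla u}{|\nabla u|}.$$

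**Step A. The boundary of $\Omega$.** Let $\Omega_\eta^\pm=\{0<\pm(u-\tau)<\eta\}$. Call a point *soft* if $|U\cap\Omega^\pm_\eta|/\eta\to\infty$ as $\eta\to0$, for both signs and every neighborhood $U$ of the point. We claim that there is at most one soft point.

Suppose that $\gamma_1\ne\gamma_2$ are soft. Write $u=\sum|\hat g_k|^2$, where the $g_k\in L^2(T)$ are eigenfunctions, labelled so that $\hat g_1(\gamma_1)\ne0$. The eigenvalues are positive, since the characters in $\Omega$ span an infinite-dimensional space on $T$. So each $g_k$ is the restriction of an analytic function vanishing at infinity.

The function $\hat g_1(\gamma_1)\gamma_1-\hat g_1(\gamma_2)\gamma_2$ is not in the span of the $g_k$ in $L^2(T)$. Otherwise it would tend to zero along the cosets of $\mathbb R^a$ that meet $T$, and so vanish on $T$. Since $T$ generates $G$, this would give $\gamma_1=\gamma_2$. Hence there is a unit vector $g\in L^2(T)$, orthogonal to all the $g_k$, such that $\dot u=2\operatorname{Re}(\hat g\,\overline{\hat g_1})$ satisfies $\dot u(\gamma_1)>\dot u(\gamma_2)$.

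Replacing $g_1$ by $g_1\cos\varepsilon+g\sin\varepsilon$ turns $u$ into $u+\varepsilon\dot u+O(\varepsilon^2)$, and $\int_\Omega\dot u=0$. Add to $\Omega$ a subset of $\Omega^-_\eta$ of measure $\delta$ near $\gamma_1$, and remove a subset of $\Omega^+_\eta$ of measure $\delta$ near $\gamma_2$. By softness we can take $\eta=o(\delta)$. The concentration increases by at least
$$C^{-1}\varepsilon\delta-C\varepsilon^2-o(\delta^2).$$
This is positive when $\varepsilon$ is a small multiple of $\delta$, contradicting optimality. The claim is proved.

If $u-\tau$ changed sign across a hypersurface on which $\nabla u=0$, all the points of that hypersurface would be soft. Therefore
$$\nabla\chi_\Omega=\mathbf n\,\mathcal H|_M,\qquad\Delta\Phi=\mu+\chi_\Omega\Delta u,\qquad\mu:=|\nabla u|\,\mathcal H|_M. \tag{4.1}$$

Next suppose that $Z$ contains a manifold of dimension $D-2$. By (SA), the transversal disc through a generic point of it contains an arc of $M$ ending at that point. On this arc $|\nabla u|$ is at most a constant times the distance to the endpoint. By the coarea formula, $|\nabla u|^{-1}$ is not integrable on $M$ near such a point, and so the point is soft. Consequently
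$$\dim Z\le D-3\ \text{ if }D\ge3,\qquad\#Z\le1\ \text{ if }D=2. \tag{4.2}$$

**Step B. The slice inequality.** For large admissible $x$, put
$$m_x(\phi)=I_\phi(\chi_\Omega)-|\Omega|,\qquad v_x(\phi)=I_\phi(\Phi)-\int\Phi .$$
Both functions have mean zero. If $m_x=0$ almost everywhere, choose $\phi$ with $m_x(\phi)=0$ and $v_x(\phi)\ge0$. By (2.3), $\Omega\cap\Gamma_\phi$ then gives the required optimal pair on $G/\mathbb Zx$. *From now on we assume that this never happens, and derive a contradiction.*

Write $\gamma(x)=e(\omega(\gamma))$, so that $\nabla\omega=X:=(y,\mathbf k)$. Let $\mathsf s$ be the $1$-periodic function equal to $\frac12-t$ on $(0,1)$. Integrating by parts in (4.1), we get
$$m_x(\phi)=-|x|^{-2}\int_M\mathsf s(\omega-\phi)\,X\cdot\mathbf n\,d\mathcal H. \tag{4.3}$$
In particular $|m_x|\lesssim1/|x|$. We shall use the following observation.

> $(*)$ Let $M_0$ be a component of $M$, and suppose that $\partial_{\mathbf e}u=0$ on $M_0$ for a direction $\mathbf e\in\mathbb Z^b$ with $\mathbf e\cdot\mathbf k\ne0$. Then $M_0$ does not contribute to (4.3).

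Indeed, by (4.2), $M_0$ is up to a null set a union of whole circles in the direction $\mathbf e$. Along these circles $\mathbf n$ is constant and $\mathsf s(\omega-\phi)$ has mean zero.

Suppose that $I_\phi(\chi_{\Omega_\eta^\pm})\ge|m_x(\phi)|$ for both signs. By adding or removing a part of these bands, we turn $\Omega\cap\Gamma_\phi$ into a set $A$ with $I_\phi(\chi_A)=|\Omega|$ and
$$I_\phi(u\chi_A)\ge J_K(T,\Omega)+v_x-\eta|m_x|.$$
By (2.3) and Lemma 2.2,
$$v_x\le\eta\,|m_x|\qquad\text{whenever }I_\phi(\chi_{\Omega_\eta^\pm})\ge|m_x| . \tag{4.4}$$

Assume that $M$ has two points with nonparallel normals. In a fixed ball around one of them, $u$ has a derivative bounded below in some direction orthogonal to $X$. The slice consists of hyperplanes orthogonal to $X$, with spacing and weight $1/|x|$. So $I_\phi(\chi_{\Omega_\eta^\pm})\gtrsim\eta$ for small $\eta$ and large $|x|$, and (4.4) gives
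$$v_x\lesssim m_x^2. \tag{4.5}$$
Since $v_x$ has mean zero, (2.2) yields, for $j\neq0$,
$$|\hat\Phi(jx)|\le2\int(v_x)_+\,d\phi\lesssim\int m_x^2\,d\phi=\sum_{l\ne0}|\hat\chi_\Omega(lx)|^2. \tag{4.6}$$

**Step C. The case $b\ge2$ or $a>d$.** We single out a coordinate $t$, call the remaining ones $w$, and find a piece of $M$ of the form $t=t_1(w)$, as follows.

* If $b=0$, any coordinate with $\partial_tu\not\equiv0$ on $M$ will do.
* If $b=1$, we take the circle coordinate. This is possible by $(*)$, since $m_x\not\equiv0$.
* If $b\ge2$, we take a torus coordinate such that $\nabla_{\theta'}t_1$ is not a constant rational vector, where $\theta'$ denotes the other torus coordinates. If this were impossible, the torus gradient of $u$ would be parallel to a fixed integer vector on each of the finitely many components of $M$. For a primitive $\mathbf k$ parallel to none of these vectors, $(*)$ would give $m_x\equiv0$.

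In all cases $w$ includes a Euclidean coordinate. Hence $t_1$ is not affine, for otherwise $u=\tau$ on an unbounded set. In particular, (4.6) holds.

By (SA), over some ball $B$ the set $\{u=\tau\}$ consists of disjoint analytic graphs $t_1,\dots,t_N$, counting all components of $\hat G$. After shrinking $B$, some second directional derivative of $t_1$ does not vanish on $\overline B$. If $b\ge2$, we can also arrange that $k\nabla_{\theta'}t_1\notin\mathbb Z^{b-1}$ on $\overline B$ for $1\le k\le6^N$.

Let $\Phi_q(w)=\int\Phi(w,t)e(-qt)\,dt$, summed over the components. Since $\Phi$ is semiconvex with compact support, $\|\Phi_q\|_2\lesssim q^{-2}$. On $B$ we have
$$\Phi_q=-(2\pi q)^{-2}\sum_j|\partial_tu(w,t_j)|\,e(-qt_j)+O(q^{-3}).$$

Let $p\in[R,2R]$ be a prime if $b\ge1$, and any real number if $b=0$. By Dirichlet's theorem there is $q=kp$, with $1\le k\le6^N$, such that $\operatorname{Re}e(q(t_j-t_1))\ge\frac12$ whenever $t_j-t_1$ is constant. Put $\Psi=\psi\,e(-qt_1)$, where $0\le\psi\in C_c^\infty(B)$ and $\psi\ne0$. The Riemann–Lebesgue lemma handles the other indices $j$, and so $|\langle\Phi_q,\Psi\rangle|\gtrsim R^{-2}$ for large $R$.

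Call a frequency $\zeta$ dual to $w$ *bad* if $b\ge2$ and its $\mathbb Z^{b-1}$-component is divisible by $p$. Otherwise call it *good*. By nonstationary phase in $\theta'$, the $L^2$ norm of $\hat\Psi$ over the bad frequencies tends to zero. By van der Corput's lemma, $\|\hat\Psi\|_\infty\lesssim R^{-1/2}$; this is the mechanism behind the Beurling–Helson theorem [4]. Parseval's identity now gives
$$\int_{\zeta\text{ good}}|\hat\Phi(\zeta,q)|\,d\zeta\gtrsim R^{-3/2}.$$
Summing or integrating over $p$, we see that the integral of $|\hat\Phi|$ over all these frequencies is $\gtrsim R^{-1/2}/\log R$.

However, each of these frequencies has the form $jx$, with $x$ admissible and $j$ bounded. Here $j$ divides $k$ if $b\ge1$, and $j$ is the order of $f$ if $b=0$. Since $\Omega$ has finite perimeter, (4.6) bounds the same integral by a constant times
$$\sum_{l\ge1}\int_{|x|\gtrsim R}|\hat\chi_\Omega(lx)|^2\,dx\lesssim\sum_{l\ge1}l^{-a}(lR)^{-1}\lesssim R^{-1}.$$
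This is a contradiction. For $b=0$ we did not use the standing assumption of Step B, so we have also proved that $G\ne\mathbb R^{d+1}$.

**Step D. The case $a=d$, $b=1$: folds.** Now $\hat G=\mathbb R^d\times\mathbb T\times\mathbb Z^c$, with coordinates $(\xi,\theta)$ on each component, and we use the elements $x=(y,1,z)$. Let $\Pi$ be the projection onto $\mathbb R^d$. Let $M'$ be the union of the components of $M$ on which $\partial_\theta u\not\equiv0$, and let $\mu'=\mu|_{M'}$.

By $(*)$, only $M'$ contributes to (4.3), so $M'\neq\emptyset$. Outside a null set, $M'$ is locally a nonaffine graph $\theta=\theta(\xi)$. Thus (4.5) and (4.6) hold, and $\Pi_*(\mathcal H|_{M'})$ has an integrable density.

For $E\subset M'$ and a positive measure $\nu$, put
$$h_E=\Big|\int_E\mathsf s(\omega-\phi)\,\mathbf n\,d\mathcal H\Big|,\qquad h=h_{M'},\qquad\|\nu\|_R^2=R^{2d}\int\nu\big(\Pi^{-1}B(\xi,1/R)\big)^2d\xi .$$
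By (4.3), $|y||m_x|\le h$. Approximating $\mathsf s$ from both sides by trigonometric polynomials and using the Riemann–Lebesgue lemma, we see that $h\to0$ as $|y|\to\infty$, uniformly in $z$ and $\phi$.

We have $\|\nu\|_{lR}^2\lesssim l^d\|\nu\|_R^2$ for $l\ge1$. Also, $\|\nu\|_R$ controls the $L^2$ norm over $|y|\le R$ of the Fourier transform of any measure dominated by $\nu$. Expanding $\mathsf s$ in Fourier series, we obtain for every $z$
$$\int_{|y|\le R}\int h_E^2\,d\phi\,dy\lesssim\|\mathcal H|_E\|_R^2. \tag{4.7}$$
The averages of $\Pi_*(\mathcal H|_{M'})$ over balls of radius $1/R$ are uniformly integrable, and they are $O(R)$ by (SA). Hence
$$\int_{|y|\le R}\int h^2\,d\phi\,dy=o(R). \tag{4.8}$$

Consider the set of *folds* $P=M'\cap\{\partial_\theta u=0\}$, which has dimension at most $d-1$. The compact set $\Pi(\overline{M'})$ has interior points, and its boundary lies in $\Pi(P\cup Z)$. By (4.2), $\Pi(P)$ is therefore nonempty and of dimension exactly $d-1$.

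Near a generic point $\xi_0$ of its top-dimensional part, $\Pi(P)$ is an analytic hypersurface $\Sigma$ over which $P$ has an analytic section. Let $t(\xi)$ be the signed distance to $\Sigma$. Near the section, $M'$ is a graph expressing $t$ in terms of $\theta$ and a point of $\Sigma$. This function vanishes on the section to a constant order, at least $2$, in $\theta$. So, for a suitable sign of $t$, every neighborhood $U$ of $\xi_0$ and all small $\rho$,
$$\mu'\big(\{\xi\in U,\ \rho<t<2\rho\}\big)\gtrsim\sqrt\rho. \tag{4.9}$$
Summing over dyadic $\rho$, we see that $\Pi_*\mu'\notin L^2$. Consequently
$$\sup_R\|\mu'\|_R=\infty. \tag{4.10}$$

**Step E. All folds are flat.** Suppose that $\Sigma$ has a nonzero principal curvature at $\xi_0$. Since $\xi_0$ is generic, the fiber of $\overline{M'}$ over it is finite. Moreover $\Pi(M\setminus M')$, which has dimension at most $d-1$, is contained in $\Sigma$ near $\xi_0$. Choose $k\ge1$ with $\operatorname{Re}e(k\theta)>\frac12$ on this fiber.

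Let $\psi_R=\psi(\xi)\,\psi_0(Rt(\xi))$, where $\psi\ge0$ is a cutoff near $\xi_0$ and $\chi_{[1,2]}\le\psi_0\in C_c^\infty(0,\infty)$. By (4.1) and (4.9),
$$\Big|\int\psi_R\,e(-k\theta)\,\Delta\Phi\Big|\gtrsim R^{-1/2}.$$
On the other hand, the curvature gives $|\hat\psi_R(y)|\lesssim R^{-1}|y|^{-1/2}(1+|y|/R)^{-1}$. By (4.6) and (4.8),
$$\int_{|y|\le R}\big|\widehat{\Delta\Phi}(y,k,0)\big|\,dy=o(R).$$
Parseval's identity and a dyadic summation then show that the first integral is $o(R^{-1/2})$, a contradiction.

Hence, apart from a set of dimension at most $d-2$, the set $\Pi(P)$ lies in finitely many hyperplanes. For $d=1$ this just says that $\Pi(P)$ is finite.

**Step F. An energy bound.** We claim that for all $k\ge1$, $\varepsilon\in(0,1)$, $R\geq1$ and $z$,
$$\int_{|y|\le R}|\hat\mu(y,k,z)|^2dy\le C_k\,\varepsilon^2\|\mu'\|_R^2+C_{k,\varepsilon}. \tag{4.11}$$
In this step the implied constants do not depend on $\varepsilon$.

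Let $\ell(\kappa)=\mathcal H(M'\cap\{|\nabla u|\le\kappa\})$. We first find a number $L$ and an increasing function $\kappa(\sigma)$, defined for small $\sigma$, such that $\ell(\kappa(\sigma))\le\sigma$, $\frac32\le\kappa(2\sigma)/\kappa(\sigma)\lesssim1$, and
$$|y|^2v_x\lesssim\varepsilon\,h\,\kappa(h)+Lh/|y|\qquad\text{for large }|y|. \tag{4.12}$$
If $\ell(\kappa)=o(\kappa)$, we take $\kappa(\sigma)=\sigma/\varepsilon$ and use (4.5).

Otherwise (SA) gives $\ell(\kappa)\sim C\kappa^q|\log\kappa|^j$ with $0<q\le1$, and we take $\kappa=\ell^{-1}$. Put
$$\kappa_0=\max\{\kappa(h),L/|y|\},\qquad\eta=\frac{\varepsilon\kappa_0}{|y|},\qquad\kappa_i=4^{-i}\kappa_0,\qquad r_i=\frac{\eta}{2\kappa_i}=\frac{\varepsilon4^i}{2|y|}.$$
The set $M_i=M'\cap\{\kappa_i/2<|\nabla u|\le\kappa_i\}$ has area $\gtrsim4^{-i}\ell(\kappa_0)$.

Suppose that $r_i/\kappa_i$ is small and $\gamma\in M_i$. By Taylor's formula, the ball of radius $r_i/2$ centered at $\gamma\pm r_i\mathbf n$ lies in $\Omega_\eta^\pm\cap\{\kappa_i/3<|\nabla u|<4\kappa_i/3\}$. Let $\gamma$ run over a maximal $4r_i$-separated subset of $M_i$. By (SA), we obtain disjoint balls of total volume
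$$\gtrsim r_i\,\mathcal H(M_i)\gtrsim\varepsilon\,\ell(\kappa_0)/|y|.$$
If $4^i\ge8/\varepsilon$, these balls have radius at least $2/|y|$, so every slice gives them a measure comparable to their volume.

Balls with different indices $i$ are disjoint. We use $C/\varepsilon$ consecutive such indices, and choose $L$ so large that $r_i/\kappa_i\le16^i/L$ is small for all of them. Then
$$I_\phi(\chi_{\Omega^\pm_\eta})\ge\ell(\kappa_0)/|y|\ge|m_x|,$$
and (4.4) gives (4.12).

Now let $E_\sigma=M'\cap\{|\nabla u|>\kappa(\sigma)\}$ for small dyadic $\sigma$. We have $h\le h_{E_\sigma}+\sigma/2$, so $h\le2h_{E_\sigma}$ wherever $\sigma<h\le2\sigma$. Also $\sum_\sigma\kappa(\sigma)\chi_{E_\sigma}\le3|\nabla u|$. Integrating over $\phi$ and over large $|y|\le R$, we deduce from (4.7) that
$$\iint h^2\kappa(h)^2\lesssim\sum_\sigma\big\|\kappa(\sigma)\,\mathcal H|_{E_\sigma}\big\|_R^2\le\Big\|\sum_\sigma\kappa(\sigma)\,\mathcal H|_{E_\sigma}\Big\|_R^2\lesssim\|\mu'\|_R^2 .$$
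By (4.8), $h/|y|$ is square-integrable at infinity. Inserting (4.12) in the first inequality of (4.6) therefore gives (4.11) with $\Delta\Phi$ in place of $\mu$. The two differ by a bounded function with compact support, so (4.11) follows.

**Step G. Conclusion.** Fix a component of $\hat G$. Let $(\psi_i)\subset C_c^\infty(\mathbb R^d)$ be a sequence containing a uniformly dense subset of $C_c(B(0,n))$ for every $n$, with $\psi_1\ge\chi_{B(0,1)}$. We claim that for some $n$, all $\xi_0$ and all $r\le1$,
$$\mu'\big(B(\xi_0,r)\times\mathbb T\big)\le nr^d+n\sum_{i,k=1}^n\Big|\int\psi_i\Big(\frac{\xi-\xi_0}r\Big)e(-k\theta)\,d\mu\Big|. \tag{4.13}$$

If not, let $(\xi_n,r_n)$ violate the $n$-th inequality. Then $\xi_n$ is bounded and $r_n\to0$. Write
$$u(\xi_n+r_n\xi,\theta)-\tau=A_n(\theta)+B_n(\theta)\cdot\xi+O(r_n^2).$$
Since $T$ is bounded, $A_n$ and $B_n$ are trigonometric polynomials of bounded degree. Let $\delta_n=\sup(|A_n|+|B_n|)$. For fixed $i$ and $k\ge0$, (4.1) shows that the integral in (4.13) equals
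$$r_n^{d-2}\iint(A_n+B_n\cdot\xi)_+\,\Delta\psi_i\;e(-k\theta)\,d\xi\,d\theta+O(r_n^d).$$
Taking $i=1$ and $k=0$, we bound the left side of (4.13) by $O(r_n^{d-2}\delta_n+r_n^d)$. Hence $\delta_n/r_n^2\to\infty$.

Along a subsequence, $(A_n,B_n)/\delta_n\to(A,B)\ne0$. Divide the violated inequality by $nr_n^{d-2}\delta_n$ and pass to the limit. We find that the measure $\Delta_\xi(A+B\cdot\xi)_+$ does not depend on $\theta$.

Suppose first that $B\equiv0$. Over the support of the rescaled $\psi_1$, the measure $\mu$ then concentrates near the finitely many zeros of $A$. Choose $k$ with $\operatorname{Re}e(k\theta)>\frac12$ at these zeros. The term with this $k$ and $i=1$ shows that (4.13) does hold for large $n$, a contradiction.

So $B\not\equiv0$. The measure above is $|B|$ times the area on the hyperplane $\{A+B\cdot\xi=0\}$, and hence $A$ and $B$ are constant. Use coordinates $(t,\xi')$, with $t$ in the direction of $B$. At scale $r_n$ around $\xi_n$, the set $\{u=\tau\}$ is then a single regular graph $t=t_n(\xi',\theta)$, defined for all $\theta$, with $\nabla_{\xi'}t_n\to0$. This graph meets $M'$, so $t_n$ depends on $\theta$.

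The graphs of $\max_\theta t_n$ and $\min_\theta t_n$ lie in $\Pi(P)$. By Step E, they are covered by finitely many fixed hyperplanes. A hyperplane containing an open part of either graph has slope $o(1)$ and passes within $O(r_n)$ of $\xi_n$. For large $n$ at most one of our hyperplanes does so. Thus $\max_\theta t_n=\min_\theta t_n$, a contradiction. This proves (4.13).

Finally, square (4.13) with $r=1/R$, integrate in $\xi_0$ over a fixed bounded set, and sum over the finitely many relevant components. Plancherel's theorem in $\xi$ and $z$ gives
$$\|\mu'\|_R^2\lesssim1+\sum_{i,k\le n}\iint|\hat\psi_i(y/R)|^2\,|\hat\mu(y,k,z)|^2\,dy\,dz.$$
Apply (4.11) at the radii $2^jR$, and use the rapid decay of $\hat\psi_i$. We obtain
$$\|\mu'\|_R^2\le C\varepsilon^2\|\mu'\|_R^2+C_\varepsilon,$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this contradicts (4.10). ∎

## 5. Proof of the main theorem

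We now prove Theorem 1.1.

**Step I: Gluing.** We use the translation argument by which Nicola, Riccardi and Tilli [19] prove superadditivity of optimal eigenvalue sums. Let $(T_i,\Omega_i)$ be finitely many bounded pairs in $\mathbb R^d$ with $\sum|T_i|\le1$ and $\sum|\Omega_i|\le s$, and let $\sum K_i\le K$. Translate the sets $T_i$ so that they are disjoint, which does not change the eigenvalues. The union of orthonormal systems in the spaces $L^2(T_i)$ is then orthonormal. By (2.1),
$$\sum J_{K_i}(T_i,\Omega_i)\le J_K\Big(\bigcup T_i,\bigcup\Omega_i\Big)\le S_K(s). \tag{5.1}$$

**Step II: The limit pairs are optimal.** Take the pairs given by Lemma 3.1, and let $s_i=|T_i||\Omega_i|$. Applying (5.1) to almost optimal bounded Euclidean pairs with the same measures, we get $\sum S_{K_i}(s_i)\le S_K(s)$. Together with Lemma 2.2, this gives
$$S_K(s)\le\sum J_{K_i}(T_i,\Omega_i)\le\sum S_{K_i}(s_i)\le S_K(s).$$
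So each $(T_i,\Omega_i)$ is optimal for the index $K_i$.

**Step III: Return to $\mathbb R^d$.** Finitely many applications of Lemma 4.1 turn each of these pairs into an optimal pair on $\mathbb R^d$ with product $s_i$. After a dilation, its sets have measures $|T_i|$ and $|\Omega_i|$. Glue these pairs as in Step I, and enlarge the two unions to measures $1$ and $s$ if necessary. The resulting pair attains $S_K(s)$.

**Step IV: Structure of maximizers.** Let $(T,\Omega)$ be any maximizing pair. By the bathtub principle and (H), $\Omega\subset\{u\ge\tau\}$ up to a null set, for some $\tau>0$. So $\Omega$ is essentially bounded, and the same holds for $T$. By Remark 2.3, both are superlevel sets of analytic functions. When $d=1$, such a function takes the value $\tau$ only finitely many times in a bounded interval, so both sets are finite unions of intervals. ∎

## 6. Application to the uncertainty principle

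We conclude by proving Theorem 1.2.

The group $\mathbb R^{d+1}$ belongs to $\mathcal L$. By Theorem 1.1, $S_{K,d+1}(s)$ is attained by a bounded pair on this group. Lemma 2.2 gives $S_{K,d+1}(s)\le S_{K,d}(s)$, and the last assertion of Lemma 4.1 excludes equality.

Let $P=\chi_T$ and $Q=\mathcal F^{-1}\chi_\Omega\mathcal F$. The bracket in (1.1) equals $\langle(2-P-Q)f,f\rangle$. For two orthogonal projections we have
$$\|P+Q\|=1+\|QP\|=1+\sqrt{\lambda_1}.$$
This norm is an eigenvalue, with eigenfunction $f=g_1+\lambda_1^{-1/2}Qg_1$, where $g_1$ is a first eigenfunction of $PQP$. Therefore
$$C_d(s)=\Big(1-\sqrt{S_{1,d}(s)}\Big)^{-1}.$$
Equality in (1.1) holds for any maximizing pair and this $f$, and $C_{d+1}(s)<C_d(s)$ follows from the case $K=1$ above. ∎
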